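# Real trivectors in dimension nine: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borovoi, de Graaf and Lê classified the orbits of $\mathrm{SL}(9,\mathbb R)$ on $\bigwedge^3\mathbb R^9$ by determining many stabilizers by computer and then finding their Galois cohomology. We give a short proof that needs no computer. Because the underlying grading of $E_8$ has odd order, the number of real forms of a trivector can be bounded using the classical tables of ungraded real nilpotent orbits. Short explicit representatives attain these bounds. We also correct two entries of the original list.

## 1. Introduction

The general linear group has finitely many orbits on the trivectors of an $n$-dimensional space only for $n\le 8$. Over $\mathbb C$ these orbits were found by Reichel, Schouten and Gurevich. Over $\mathbb R$ the case $n=7$ is due to Westwick and the case $n=8$ to Djoković [D1]. For $n=9$, Vinberg and Elashvili [VE] listed the orbits of $\mathrm{SL}(9,\mathbb C)$, using a $\mathbb Z_3$-grading of $E_8$. Borovoi, de Graaf and Lê [BGL] listed the orbits of $\mathrm{SL}(9,\mathbb R)$.

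The proof in [BGL], whose computations are in [BGL2], treats the complex orbits one at a time. It finds their stabilizers by Gröbner bases and other machine methods, and then computes $H^1$ in each case. It also needs a machine computation of $H^1$ of the little Weyl group, and it uses $H^2$ to locate real points. We replace these steps by two general facts.

- Two real homomorphisms from $\mu_3$ to a connected reductive group that are conjugate over $\mathbb C$ are conjugate over $\mathbb R$. This allows us to forget the grading when counting real nilpotent orbits.
- A reflection group whose reflections all have odd order has trivial $H^1$. This settles the semisimple orbits.

We use two published classifications: the complex one of [VE], and Djoković's tables of real nilpotent adjoint orbits in $E_8$ and $E_6$ [D2], [CM, §9.6]. Section 4 states what we take from them. No result of [BGL] or [BGL2] is used. We obtain a complete and irredundant list of representatives, but we do not reproduce the auxiliary columns of [BGL] that describe stabilizers.

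Several ideas come from earlier work. The division into nilpotent, semisimple and mixed orbits is that of [VE]. Trading a grading for an element that centralizes an $\mathfrak{sl}_2$-triple is a familiar device; compare [LY]. Lemma 5.1.3 uses an argument underlying Sommers' description of component groups [So]. Many supports in Tables 1 and 2 are relabellings of those in [BGL], and the invariant used for No. 31 comes from [WY]. Real Cartan subspaces in general are studied in [GL], and real $3\times3\times3$ tensors are treated by Galois cohomology in [DGM].

Our list differs in substance from that of [BGL] (arXiv version of August 2021) in two places; see Remark 5.3.1.

### 1.1. Notation and conventions

Two real trivectors are *equivalent* if they lie in one $\mathrm{SL}(9,\mathbb R)$-orbit. We write $e_{abc}=e_a\wedge e_b\wedge e_c$, often abbreviated to $abc$. Complex orbits are numbered as in [VE]. A bar denotes complex conjugation, and $H^\circ$ is the identity component of $H$. We write $\mathfrak u$ for the Lie algebra of the circle, and $T_k$ for the type of a $k$-dimensional torus.

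## 2. The tables

**Main Theorem.** *In each family of Table 3, choose one parameter from every orbit of the group shown. Add to the resulting semisimple trivector each of the nilpotent parts given in §2.3. These sums, together with $0$ and the 146 trivectors of §2.1, represent every orbit of $\mathrm{SL}(9,\mathbb R)$ on $\bigwedge^3\mathbb R^9$ exactly once.*

### 2.1. The nilpotent orbits

For $\delta,\varepsilon=\pm1$ put
$$Q_\delta=e_{135}-e_{146}-e_{236}-\delta e_{245},\qquad P_{\delta\varepsilon}=Q_\delta+e_{347}+\varepsilon e_{567}.$$
Each complex orbit in Table 1 contains two real orbits. They are represented by $Q_\pm$ plus the sum of the terms listed. The pairs in brackets are used only in §5.1.

**Table 1.**

| No. | terms | No. | terms | No. | terms |
|---|---|---|---|---|---|
| 4 | 179 349 378 568 | 29 | 289 378 479 | 64 | 347 578 679 |
| 5 | 278 348 579 689 | 33 | 127 379 568 | 65 | 348 569 578 |
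| 7 | 179 289 469 478 [19] | 35 | 127 379 569 578 | 70 | 348 678 |
| 8 | 279 359 378 568 [19] | 36 | 378 569 689 [17, 58] | 71 | 578 679 |
| 9 | 178 347 569 589 [47, 68] | 39 | 479 569 578 | 75 | 569 578 |
| 17 | 258 478 579 689 [19, 37, 48] | 40 | 128 379 489 | 78 | 578 |
| 19 | 279 378 569 | 43 | 127 478 679 | 86 | 348 567 |
| 23 | 127 189 378 479 | 47 | 139 348 679 [59] | 94 | 567 |
| 26 | 127 378 479 568 | 48 | 478 679 | 96 | none |
| 27 | 178 457 689 [27] | 62 | 378 569 | | |

**Table 2.** In the first three rows, $(\delta,\varepsilon)$ runs through $(+,+),(+,-),(-,+)$.

| No. | representatives |
|---|---|
| 15 | $P_{\delta\varepsilon}+e_{128}+e_{389}$ |
| 60 | $P_{\delta\varepsilon}+e_{178}+e_{279}$ |
| 67 | $P_{\delta\varepsilon}+e_{128}$ |
| 24 | $P_{+\pm}+e_{139}+e_{249}+e_{128}$, and the canonical form of [VE] |
| 56 | $P_{+\pm}+e_{389}$ |
| 61 | $P_{+\pm}+e_{139}+e_{249}$ |
| 90 | $P_{+\pm}+e_{127}$ |
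| 93 | $P_{+\pm}$ |
| 31 | $e_{156}+e_{346}+e_{257}+e_{347}+e_{138}-\varepsilon e_{458}+e_{249}+\delta e_{359}$ for $(\delta,\varepsilon)=(+,+),(+,-),(-,-)$ [12, 67] |
| 57 | the Cartan trivectors of $\mathfrak{sl}(3,\mathbb R)$, $\mathfrak{su}(2,1)$, $\mathfrak{su}(3)$ in $\bigwedge^3\mathbb R^8$ |

Each of the other 62 nonzero complex nilpotent orbits contains one real orbit, represented by its canonical form in [VE, Table 6].

### 2.2. The semisimple orbits

Identify the index $1+3r+c$ with $(r,c)\in\mathbb F_3^2$. For $v\neq0$ in $\mathbb F_3^2$, let $p_v$ be the sum of $e_a\wedge e_{a+v}\wedge e_{a+2v}$ over the three lines of direction $v$. Then $p_{-v}=-p_v$, and $v=(0,1),(1,0),(1,1),(1,-1)$ give
$$\begin{aligned}p_1&=e_{123}+e_{456}+e_{789},& p_2&=e_{147}+e_{258}+e_{369},\\ p_3&=e_{159}+e_{267}+e_{348},& p_4&=e_{168}+e_{249}+e_{357}.\end{aligned}$$
We take these as an orthonormal basis of a real space $\mathfrak C$. The group $\mathrm{GL}(2,\mathbb F_3)$ acts on $\mathfrak C$ by $p_v\mapsto p_{gv}$. The 40 *mirrors* in $\mathfrak C_{\mathbb C}$ are the hyperplanes orthogonal to a vector $p_v$ or to a vector $\sum_{\ell(v)=1}\zeta_vp_v$. Here $\ell$ is a nonzero linear form on $\mathbb F_3^2$, and $\zeta_v\in\mu_3$.

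Let $w$ be one of the permutations
$$w_0=1,\qquad w_1=(47)(58)(69),\qquad w_2=(23)(47)(59)(68).$$
For each transposition $(ab)$ of $w$ with $a<b$, put $f_a=e_a+ie_b$ and $f_b=e_a-ie_b$. For a fixed index put $f_a=e_a$. Let $\tilde p_j$ be obtained from $p_j$ by replacing every $e_a$ by $f_a$.

In Table 3 the $\lambda_j$ are real and $\nu$ is complex. The coefficient vector of $p$ must avoid every mirror that does not contain the whole family. We write $\mathfrak m$ for the derived algebra of the centralizer of $p$ in $E_8$, and $\mathfrak d$ for a real form of $D_4$.

**Table 3.**

| type | $w$ | $p$ | $\mathfrak m$ | group on parameters |
|---|---|---|---|---|
| 1 | $w_0$ | $\sum\lambda_jp_j$ | $0$ | $\mathrm{GL}(2,\mathbb F_3)$ |
| 2,1 | $w_0$ | $\lambda_1p_1+\lambda_2p_2-\lambda_3p_3$ | $\mathfrak{sl}(3,\mathbb R)$ | $\{\pm1\}\times S_3$ |
| 2,2 | $w_2$ | $i(\lambda_1\tilde p_1+\lambda_2\tilde p_2-\lambda_3\tilde p_3)$ | $\mathfrak{su}(2,1)$ | $\{\pm1\}\times S_3$ |
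| 3,1 | $w_0$ | $\lambda_1p_1+\lambda_2p_2$ | $2\,\mathfrak{sl}(3,\mathbb R)$ | signed permutations |
| 3,2 | $w_2$ | $i(\lambda_1\tilde p_1+\lambda_2\tilde p_2)$ | $2\,\mathfrak{su}(2,1)$ | signed permutations |
| 3,3 | $w_1$ | $\lambda_1\tilde p_1+i\lambda_2\tilde p_2$ | $\mathfrak{sl}(3,\mathbb C)$ | sign changes |
| 3,4 | $w_1$ | $\nu\tilde p_3-\bar\nu\tilde p_4$ | $\mathfrak{su}(2,1)+\mathfrak{sl}(3,\mathbb R)$ | $\nu\mapsto\eta\nu,\ \eta\bar\nu$ with $\eta^6=1$ |
| 4,1 | $w_0$ | $\lambda_1p_1+\lambda_2(p_3-p_4)$ | $\mathfrak d$ | $\pm1$ |
| 5,1 | $w_0$ | $\lambda_1(p_3-p_4)$ | $\mathfrak{sl}(3,\mathbb R)+\mathfrak d$ | $\pm1$ |
| 5,2 | $w_1$ | $\lambda_1(\tilde p_3-\tilde p_4)$ | $\mathfrak{su}(2,1)+\mathfrak d$ | $\pm1$ |
| 6,1 | $w_0$ | $\lambda_1p_1$ | $\mathfrak e_{6(6)}$ | $\pm1$ |
| 6,2 | $w_1$ | $\lambda_1\tilde p_1$ | $\mathfrak e_{6(2)}$ | $\pm1$ |

### 2.3. The mixed orbits

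For a triple $J$ of indices, put $[J]=e_J$ if $w(J)=J$, and $[J]=\operatorname{Re}f_J$ otherwise. Define
$$\mathsf S(J,K)=\{0,\ [J],\ [J]+[K]\},\qquad \mathsf U(J,K)=\{0,\ \pm[J],\ [K]\}.$$
Define a linear map $\kappa$ on cubic forms in $b_1,b_2,b_3$ by $\kappa(b_jb_kb_l)=\sum f_j\wedge f_{3+k}\wedge f_{6+l}$, where the sum is over the six permutations of $j,k,l$. Let $\mathsf K$ be the image under $\kappa$ of the seven forms
$$0,\quad b_1^3,\quad b_1^2b_2,\quad b_1^3\pm b_1b_2^2,\quad b_1^2b_2+b_2^2b_3,\quad b_1^3+b_2^2b_3 .$$
The nilpotent parts for types 1 to 5 are as follows. A sum of sets means the set of all sums.

| type | nilpotent parts | type | nilpotent parts |
|---|---|---|---|
| 1 | $0$ | 3,3 | $\mathsf S(159,267)$ |
| 2,1 | $\mathsf S(168,249)$ | 3,4 | $\mathsf U(123,456)+\mathsf S(147,258)$ |
| 2,2 | $\mathsf U(168,249)$ | 4,1 | $\mathsf K$ |
| 3,1 | $\mathsf S(159,267)+\mathsf S(168,249)$ | 5,1 | $\mathsf S(123,456)+\mathsf K$ |
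| 3,2 | $\mathsf U(159,267)+\mathsf U(168,249)$ | 5,2 | $\mathsf U(123,456)+i\mathsf K$ |

For type (6,1) the nilpotent parts are the 25 canonical forms of [VE] for the sixth family, including $0$. Three of them are replaced by two forms each:

- No. 3 by $e_{148}+e_{159}+e_{249}\pm e_{258}+e_{267}+e_{357}$;
- No. 9 by $e_{147}+e_{158}+e_{169}+e_{259}\pm e_{268}$;
- No. 20 by $e_{147}+e_{158}+e_{248}\pm e_{257}$.

For type (6,2), write $x,y,z$ for $e_1,e_2,e_3$. A Hermitian $3\times3$ matrix $H$ of linear forms in $x,y,z$, called a *net*, gives the real trivector $i\sum H_{jk}\wedge f_{3+j}\wedge f_{6+k}$. Let $\ell_{jk}$ be the net with entry $\ell$ in place $(j,k)$, entry $\bar\ell$ in place $(k,j)$, and zeros elsewhere. The nilpotent parts are $0$ and the nets in Table 4, which also gives Bala–Carter labels in $E_6$.

**Table 4.**

| No. | label | nets | No. | label | nets |
|---|---|---|---|---|---|
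| 1 | $E_6$ | $x_{23}+y_{13}+y_{22}+z_{11}$ | 13 | $2A_2{+}A_1$ | $x_{13}+x_{22}+y_{12}$ |
| 2 | $E_6(a_1)$ | $(y+ix)_{13}+y_{22}+z_{12}$ | 14 | $2A_2{+}A_1$ | $x_{12}+y_{13}+z_{11}$ |
| 3 | $E_6(a_3)$ | $x_{23}+y_{11}\pm y_{22}+z_{12}$ | 15 | $A_3$ | $x_{22}\pm x_{33}+y_{11}$ |
| 4 | $D_5$ | $x_{22}\pm x_{33}+y_{12}+z_{11}$ | 16 | $A_2{+}2A_1$ | $x_{13}+x_{22}+y_{11}$ |
| 5 | $D_5(a_1)$ | $(y+ix)_{13}+y_{22}\pm z_{11}$ | 17 | $2A_2$ | $x_{12}+y_{13}$ |
| 6 | $A_5$ | $x_{23}+y_{12}+z_{11}$ | 18 | $A_2{+}2A_1$ | $x_{11}+y_{12}+z_{22}$; $\pm(x_{11}-x_{22}+(y+iz)_{12})$ |
| 7 | $A_4{+}A_1$ | $x_{13}\pm x_{22}+(y+iz)_{12}$ | 19 | $A_2{+}A_1$ | $(x+iy)_{12}\pm z_{11}$ |
| 8 | $D_4$ | $x_{13}+y_{22}+z_{11}$ | 20 | $A_2$ | $x_{11}+y_{22}$; $(x+iy)_{12}$ |
| 9 | $D_4(a_1)$ | $x_{11}+y_{22}\pm(x+y)_{33}$; $x_{11}+(x+iy)_{23}$ | 21 | $3A_1$ | $x_{12}+y_{11}$ |
| 10 | $D_4(a_1)$ | $x_{13}+x_{22}+y_{12}+z_{11}$ | 22 | $3A_1$ | $x_{11}+x_{22}\pm x_{33}$ |
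| 11 | $A_4$ | $x_{13}+(y+iz)_{12}$ | 23 | $2A_1$ | $x_{11}\pm x_{22}$ |
| 12 | $A_3{+}A_1$ | $x_{13}+y_{11}\pm y_{22}$ | 24 | $A_1$ | $x_{11}$ |

## 3. Real Galois cohomology

For a group $A$ with a conjugation, $H^1A$ is the set of $a\in A$ with $a\bar a=1$, modulo $a\sim b^{-1}a\bar b$. If $x$ is a real point with stabilizer $A$, the real orbits in the complex orbit of $x$ inject into $H^1A$. The orbit of $gx$ goes to the class of $g^{-1}\bar g$.

If $A$ is finite of odd order, then $H^1A=1$. Indeed, if $b$ is the power of a cocycle $a$ with $b^{-2}=a$, then $a=b^{-1}\bar b$. Hence a real surjection with kernel of odd order is surjective on real points.

### 3.1. Homomorphisms from $\mu_3$

**Lemma 3.1.1.** *Let $H$ be a connected reductive real group.*

1. *Every real homomorphism $\rho:\mu_3\to H$ factors through a split torus.*
2. *Two real homomorphisms $\rho,\rho':\mu_3\to H$ that are conjugate under $H(\mathbb C)$ are conjugate under $H(\mathbb R)$.*

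*Proof.* (1) A real maximal torus of the connected centralizer of $\rho$ contains $\rho(\mu_3)$. Extend $\rho$ to a cocharacter $x$ of this torus. Since $\rho$ is real, $\bar x\equiv x \pmod 3$. So the real cocharacter $2(x+\bar x)$ also extends $\rho$.

(2) Let $A$ be a maximal split torus and $T\supset A$ a real maximal torus. Write $X$ for the cocharacter lattice of $T$, $Q\subset X$ for the coroot lattice, and $W_T$ for the Weyl group. By (1) we may assume that $\rho,\rho'$ are restrictions of $\lambda,\lambda'\in X_*(A)$. Put $v=\lambda/3$ and $v'=\lambda'/3$.

The set $\{x\in X: v'\in W_Tv+x\}$ is finite, nonempty and stable under conjugation. Each of its elements satisfies $3x\equiv\lambda'-\lambda \pmod Q$. Its image in $X/Q$ is a coset of the image of the stabilizer of $v$ in $W_T\ltimes X$, which is a group killed by 3. So this image has odd cardinality, and some $x$ in the set satisfies $\bar x\equiv x\pmod Q$. Then
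$$y=\lambda'-\lambda-x-\bar x$$
lies in $X_*(A)$ and is congruent to $x$ modulo $Q$. Replacing $v'$ by $v'-y$ does not change $\rho'$. We may therefore assume that $v$ and $v'$ lie in one orbit of $W_T\ltimes Q$.

A restricted root $a$ gives a real $\mathfrak{sl}_2$-triple. It therefore has a coroot $a^\vee\in X_*(A)\cap Q$, and its reflection $s_a$ is induced both by $H(\mathbb R)$ and by $W_T$. The maps $u\mapsto s_au$ and $u\mapsto s_au+a^\vee$ preserve the $W_T\ltimes Q$-orbit and the real conjugacy class of the homomorphism. The second map shortens $u$ when $a(u)>1$.

So we may assume that every positive restricted root takes values in $[0,1]$ on $v$ and $v'$. For a compatible ordering of the roots of $T$, both points now lie in the closed fundamental alcove. This alcove meets each orbit of $W_T\ltimes Q$ once, so $v=v'$. ∎

### 3.2. Reflections of odd order

**Lemma 3.2.1.** *Let $W\subset\mathrm{GL}(n,\mathbb C)$ be a finite reflection group that is stable under conjugation. Suppose that all its reflections have odd order. Then $H^1W=1$, and real vectors conjugate under $W$ are conjugate under $W(\mathbb R)$.*

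*Proof.* Real basic invariants define a proper map $\pi:\mathbb R^n\to\mathbb R^n$. Let $B$ be the set of real points in the image of the pairwise intersections of the complex mirrors. It has codimension at least 2, so its complement is connected and dense.

Near a real point lying on at most one mirror, $\pi$ has the form $(t_1^m,t_2,\dots,t_n)$ in suitable real coordinates. As $m$ is odd, $\pi$ is open there. Its image is thus open and closed in $\mathbb R^n\setminus B$. Hence $\pi$ is surjective.

Given a cocycle $w$, choose $u$ with trivial stabilizer and $w\bar u=u$. The invariants of $u$ are real, so $u=w'u_0$ with $u_0$ real and $w'\in W$. Then $w=w'\bar w'^{-1}$. This proves $H^1W=1$.

By Steinberg's theorem, the stabilizer of a real vector is again generated by reflections. So its $H^1$ is trivial too, which gives the last assertion. ∎

## 4. The $\mathbb Z_3$-gradings of $E_8$ and $E_6$

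### 4.1. The complex classification

The following facts are from [VE], [V1] and [V2].

The split algebra $\mathfrak g$ of type $E_8$ has a $\mathbb Z_3$-grading with $\mathfrak g_0=\mathfrak{sl}(9,\mathbb R)$ and $\mathfrak g_1=\bigwedge^3\mathbb R^9$. Two trivectors commute exactly when their wedge product is zero. The centralizer of the grading in the adjoint group $G$ is $G_0=\mathrm{SL}_9/\mu_3$. Each trivector is uniquely a commuting sum of a semisimple and a nilpotent one.

A nonzero nilpotent $e\in\mathfrak g_1$ lies in a homogeneous $\mathfrak{sl}_2$-triple $(h,e,f)$, unique up to the stabilizer of $e$. Over $\mathbb R$ this is [L, Theorem 2.1]. Thus an equivalence between two elements with the same $h$ can be chosen to fix $h$. The class of $h$, called the *characteristic*, determines the complex orbit.

Let $Z$ be the stabilizer of the triple in $\mathrm{SL}_9$. For each orbit, [VE] gives a real canonical form, the support, the characteristic and the type of $Z$.

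The space $\mathfrak C_{\mathbb C}$ is a Cartan subspace, and all complex Cartan subspaces are conjugate. Its pointwise stabilizer is a finite 3-group. Its Weyl group $W$ is generated by the unitary reflections of order 3 in the 40 mirrors, and all reflections in $W$ have order 3. Two points of $\mathfrak C_{\mathbb C}$ lie in one complex orbit exactly when they are $W$-conjugate. In the third family, the complex orbit of $\lambda p_1+\mu p_2$ is determined by, and determines, the unordered pair $\{\lambda^6,\mu^6\}$.

Let $L_j$ be the span of the three terms of $p_j$, and let $K$ be the image of $\kappa$. For the complex families 2, 3, 4, 5, 6, the algebra $\mathfrak m$ has type $A_2$, $2A_2$, $D_4$, $A_2+D_4$, $E_6$. Its degree one part $\mathfrak m_1$ is, respectively,
$$L_4,\qquad L_3+L_4,\qquad K,\qquad L_1+K,\qquad \mathbb C^3\otimes\mathbb C^3\otimes\mathbb C^3 .$$
On $K$ the degree zero part acts as $\mathfrak{sl}_3$ on ternary cubics. The stabilizer of $p_1$ is $\mathrm{SL}_3^3\rtimes\mathbb Z_3$.

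We also use two standard facts [St]. In a connected reductive group, the centralizer of a semisimple element of the Lie algebra is connected. The fixed group of an automorphism of order 3 has a 3-group as its component group.

### 4.2. Forgetting the grading

In this subsection $G$ is any adjoint real semisimple group. Its Lie algebra is graded by a real homomorphism $\theta:\mu_3\to G$, with centralizer $G_0$.

Let $t=(h,e,f)$ be a real homogeneous triple, $\varphi:\mathrm{SL}_2\to G$ the corresponding homomorphism, and $C$ the centralizer of $t$ in $G$. Define
$$\rho(\zeta)=\theta(\zeta)\,\varphi\big(\operatorname{diag}(\zeta,\zeta^{-1})\big).$$
This fixes $e$ and $f$, so $\rho$ is a real homomorphism $\mu_3\to C$. Its centralizer $C^\rho$ equals $C\cap G_0$. For trivectors, $C^\rho=Z/\mu_3$.

Let $T$ be a maximal torus of $C^\rho$. The *support* of $e$ is the derived algebra of the centralizer of $T$ and $\rho$. It is the semisimple part of a Levi subalgebra exactly when $\rho(\mu_3)\subset C^\circ$. Indeed, both conditions are equivalent to $\rho(\mu_3)\subset T$, because Levi subgroups of $G$ have connected centre. In this case the support gives the Bala–Carter label of $e$.

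**Proposition 4.2.1.** *Suppose that $\rho(\mu_3)\subset C^\circ$ and that one of the following holds:*

- *(a) the $C^\circ$-conjugacy class of $\rho$ is stable under $C$;*
- *(b) $C(\mathbb R)$ meets every component of $C$.*

*If a real $e'\in\mathfrak g_1$ is conjugate to $e$ under both $G_0(\mathbb C)$ and $G(\mathbb R)$, then it is conjugate to $e$ under $G_0(\mathbb R)$.*

*Proof.* Let $t'$ and $\rho'$ belong to $e'$. Choose $g\in G(\mathbb R)$ and $g_0\in G_0(\mathbb C)$ that carry $t'$ to $t$. The real homomorphism $g\rho'g^{-1}$ is conjugate to $\rho=g_0\rho'g_0^{-1}$ under $C$. By (a) or (b), after multiplying $g$ by an element of $C(\mathbb R)$, the two are conjugate under $C^\circ$. By Lemma 3.1.1 we may then arrange that they are equal. Now $g$ carries $(t',\rho')$ to $(t,\rho)$, so it commutes with $\theta$. ∎

Lemma 3.1.1(1) has a further consequence. If $\rho(\mu_3)\subset C^\circ$, then $C^\rho$ contains the centralizer in $C^\circ$ of a maximal split torus. In particular, it contains every compact simple factor of $C^\circ$.

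### 4.3. The ungraded real orbits

The following data are from [D2] and [CM, §§8.4, 9.6].

**Split $E_8$.** Every complex nilpotent orbit contains a real orbit with split $C^\circ$. Table 5 lists the Lie algebra of $C$ for each of the 46 further real orbits. For a label not in the table, $C$ is connected.

The group $C/C^\circ$ is $S_5$ for $E_8(a_7)$. It is $S_3$ for $D_4(a_1)$, $D_4(a_1)+A_1$, $E_7(a_5)$, $E_8(b_6)$, $E_8(a_6)$ and $E_8(b_5)$. Otherwise it has order at most 2.

The last column lists the trivector orbits that have a Levi support with the given label, as read from [VE, Table 6]. The stars are used in §5.1.

**Table 5.**

| label | further real orbits | Nos. |
|---|---|---|
| $A_2$ | $\mathfrak e_{6(2)}$ | 96 |
| $A_2+A_1$ | $\mathfrak{su}(3,3)$ | 94 |
| $A_2+2A_1$ | $\mathfrak{so}(5,2)+\mathfrak{su}(2)$ | 92\*, 93 |
| $A_2+3A_1$ | $\mathfrak g_2^{\rm c}+\mathfrak{sl}(2,\mathbb R)$ | 88\*, 89\*, 90 |
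| $2A_2$ | $\mathfrak g_2(\mathbb C)$; $2\mathfrak g_2^{\rm c}$ | 86\* |
| $D_4(a_1)$ | $\mathfrak{so}(5,3)$ | 78 |
| $D_4(a_1)+A_1$ | $\mathfrak{sl}(2,\mathbb C)+\mathfrak{sl}(2,\mathbb R)$ | 70, 75 |
| $A_3+A_2$ | $\mathfrak{so}(3,2)+\mathfrak u$; $\mathfrak{so}(4,1)+\mathfrak u$ | 67, 73\* |
| $A_4$ | $\mathfrak{su}(3,2)$ | 71 |
| $A_3+A_2+A_1$ / $D_5(a_1)+A_1$ | $\mathfrak{su}(2)+\mathfrak{sl}(2,\mathbb R)$ | 61, 69\* / 52\*, 56 |
| $D_4(a_1)+A_2$ / $D_4+A_2$ | $\mathfrak{su}(2,1)$; $\mathfrak{su}(3)$ | 57, 65\* / 47\* |
| $A_4+A_1$ | $\mathfrak u(2,1)$ | 64, 66\* |
| $D_5(a_1)$ | $\mathfrak{su}(2,2)$ | 62 |
| $A_4+2A_1$ | $\mathfrak u(1,1)$; $\mathfrak u(2)$ | 58\*, 60 |
| $A_4+A_2$ / $A_6$ | $2\,\mathfrak{su}(2)$ | 55\*, 59\* / 34\* |
| $D_6(a_2)$ / $D_6(a_1)$ | $\mathfrak{sl}(2,\mathbb C)$ | 40 / 33 |
| $E_6(a_1)$ | $\mathfrak{su}(2,1)$ | 29 |
| $D_5+A_2$ / $D_7(a_1)$ | $\mathfrak u$; $\mathfrak u$ | 24, 32\* / 15 |
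| $D_7(a_2)$ / $E_6(a_1)+A_1$ | $\mathfrak u$ | 26 / 22\*, 23 |
| $E_6(a_3)$ / $E_6(a_3)+A_1$ | split | 48 / 39, 43 |
| $E_7(a_5)$ / $E_7(a_4)$ / $E_7(a_3)$ | split | 36 / 27 / 19 |
| $E_8(b_6)$ / $E_8(a_6)$ / $E_8(b_5)$ | $0$ | 17 / none / 9 |
| $E_8(a_5)$ / $E_8(b_4)$ / $E_8(a_4)$ / $E_8(a_3)$ | $0$ | 7 / 8 / 5 / 4 |
| $E_8(a_7)$ | $0$; $0$ | 31 |

**Adjoint $E_6$.** The group $C/C^\circ$ is $S_2$ for $A_2$ and $E_6(a_3)$, is $S_3$ for $D_4(a_1)$, and is trivial otherwise. In $\mathfrak e_{6(6)}$ these three labels have two real orbits each, and all other labels have one.

In $\mathfrak e_{6(2)}$ the labels $A_1$, $2A_2$, $2A_2+A_1$, $A_5$, $E_6(a_1)$, $E_6$ have one real orbit each. The labels $A_2$, $A_2+2A_1$, $D_4(a_1)$ have three, and the other eleven have two. For the labels $D_4$, $A_4$, $A_2+2A_1$, $3A_1$, $A_2$, the numbers of real orbits whose centralizer has no compact simple factor are $1,1,1,1,2$.

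## 5. Classification of the orbits of $\mathrm{SL}(9,\mathbb R)$ on $\bigwedge^3\mathbb R^9$

### 5.1. The nilpotent orbits

**Proposition 5.1.1.** *No complex nilpotent orbit contains more real orbits than are listed in §2.1.*

*Proof. Step 1: supports that are not Levi.* These are Nos. 10, 14, 18, 35, 38, 72, 81. Their labels are $E_8(b_5)$, $E_8(a_6)$, $E_8(b_6)$, $E_8(a_7)$, $E_7(a_5)$, $D_4(a_1)+A_1$, $D_4(a_1)$. In each case $\rho$ maps onto the group generated by a 3-cycle in $C/C^\circ$.

For Nos. 10, 14, 18 we get $C^\rho\cong\mathbb Z_3$, and so one real orbit. For No. 35 we get $C^\rho\cong\mathbb Z_6$, and so at most two.

For Nos. 38, 72, 81 the group $Z/Z^\circ$ has odd order. The diagonal stabilizer of the canonical form is a maximal torus of $Z$, so $Z^\circ$ is split. Its type is $T_1$, $A_1$, $A_2$, respectively. In No. 72 the eigenspaces of $h$ on $\mathbb C^9$ have dimension at most 2, so $Z^\circ=\mathrm{SL}_2$. Thus $H^1Z^\circ=1$ in all three cases, and $H^1Z=1$.

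*Step 2: Proposition 4.2.1 applies to all other orbits.* This is clear if $C$ is connected.

Suppose that $C/C^\circ$ is $S_3$ or $S_5$. Then $\rho$ is trivial, except in Nos. 36, 70, 78. There $C^\circ$ has type $A_1$, $3A_1$, $D_4$, and $Z$ has type $T_1$, $T_3$, $3A_1+T_1$. Each of these types determines the class of an element of order 3 in $C^\circ$. So (a) holds.

Suppose that $|C/C^\circ|=2$ and $C^\circ$ is split. Choose $c\notin C^\circ$ normalizing a split maximal torus and a Borel subgroup containing it. Then $c^{-1}\bar c$ lies in that torus, and Hilbert's Theorem 90 gives (b).

Suppose that $|C/C^\circ|=2$ and $C^\circ$ is not split. By Table 5, either $C^\circ$ is compact of type $2G_2$, in which case $\rho$ is trivial, or $C^\circ$ is an outer form. An outer form is the twist of the split form by some $c\in C\setminus C^\circ$. The split conjugation fixes every class of homomorphisms $\mu_3\to C^\circ$. Since $\rho$ is real for the twisted conjugation, $c$ fixes its class. So (a) holds.

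The number of real orbits is therefore at most the number of real $G$-orbits with the same label. This is the required bound, except for the starred orbits.

*Step 3: the starred orbits.* In Nos. 34, 47, 52, 55, 65, 69 the group $Z^\circ$ is a torus. In Nos. 59, 86, 88, 89 it has type $A_1+T_1$, $2A_1+T_2$, $A_1+T_2$, $A_1+A_2$. In none of these cases can it contain the compact simple factors shown in Table 5. So the entries having such factors are excluded. Two entries remain for Nos. 47, 65, 86, and one for the others.

In the remaining six cases we exclude every nonsplit entry.

- *Nos. 22, 32.* The characteristic has entries not divisible by 3, so $\rho\ne1$. By Lemma 3.1.1(1), $C^\circ$ is not compact.
- *No. 66.* Here $Z$ has type $A_1+T_2$. But an element of order 3 in a split torus of $\mathfrak u(2,1)$ is regular.
- *No. 92.* Here $Z$ has type $2A_1+T_2$. But an element of order 3 in a split torus of $\mathfrak{so}(5,2)+\mathfrak{su}(2)$ has centralizer of type $B_2+A_1+T_1$ or $3A_1+T_1$.
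- *Nos. 58, 73.* If a nonsplit entry occurred, then by Step 2 the group $C^\rho$ would meet $C\setminus C^\circ$, whose elements invert the central torus of $C^\circ$. So $Z$ would induce more automorphisms of a maximal torus than $Z^\circ$ does.

To rule out the last possibility, use the representatives
$$137+246+345+479+569+578\quad\text{and}\quad 137+256+346+479+578.$$
Their diagonal stabilizers are maximal tori of $Z$. Together with $h$, each of these tori separates the nine coordinate lines. Its normalizer in $Z$ is therefore monomial, and acts through symmetries of the set of triples. The first set has no nontrivial symmetry, and the second has only $(19)(34)$. These are just the Weyl groups of $Z^\circ$, whose types are $T_2$ and $A_1+T_2$. ∎

We now check the representatives. A *diagram* is a set $D$ of triples whose weights are linearly independent. Let $e$ be a trivector whose nonzero terms are those of $D$, and let $S$ be its stabilizer in the diagonal torus.

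Let $h$ be the element in the span of the weights on which each of them takes the value 2. Up to a common constant, its eigenvalues are
$$h_a=\sum_{J\ni a}c_J,\qquad\text{where}\quad \sum_{K\in D}(|J\cap K|-1)\,c_K=2\quad\text{for all }J\in D.$$
For example, in No. 78 this gives $(4,4,4,4,6,6,4,4,0)$, and so the characteristic $0\,2\,0\,0\,0\,0\,0\,4$.

Call two indices $a\neq b$ *linked* if $h_a=h_b$ and the matrix unit $E_{ab}$ is fixed by $S$.

**Lemma 5.1.2.** *Suppose that the vectors $E_{ab}e$, for linked $a,b$, are linearly independent modulo the span of the $e_J$ with $J\in D$. Then $h$ is a characteristic of $e$, and the $S$-fixed part of $\operatorname{Lie}Z$ is $\operatorname{Lie}S$.*

*Proof.* By hypothesis, an $S$-fixed element of $\mathfrak g_0$ that commutes with $h$ and $e$ is diagonal. It therefore lies in $\operatorname{Lie}S$, which is orthogonal to $h$. Projecting to the invariants of $S$ and $h$, we see that $h$ is orthogonal to the whole centralizer of $e$ in $\mathfrak g_0$. Hence $h\in[e,\mathfrak g_{-1}]$, and $(h,e)$ extends to a homogeneous triple. ∎

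If no two triples of $D$ share two indices, then $D$ is a base of a root subsystem, and there are no linked pairs. We then call $D$ a *Dynkin diagram*.

Apart from No. 57 and the rows with brackets, all entries of Tables 1 and 2 are Dynkin diagrams. For Nos. 24 and 61, one must first pass to the basis containing $z_j=e_{2j-1}+ie_{2j}$ and $\bar z_j$ for $j=1,2,3$. In this basis $Q_+=\operatorname{Re}(z_1\wedge z_2\wedge z_3)$.

In the rows with brackets, the brackets list the linked pairs, and the hypothesis of Lemma 5.1.2 is seen at once. In No. 7, for instance, $E_{19}e$ and $E_{91}e$ are multiples of $e_{128}$ and $e_{359}$ modulo $D$. In every row, the formula for $h$ gives the characteristic of the stated orbit of [VE]. The Cartan trivector of $\mathfrak{sl}_3$ has an open orbit in $\bigwedge^3\mathbb C^8$, and this is No. 57.

**Lemma 5.1.3.** *The two trivectors in each row of Table 1 are inequivalent.*

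*Proof.* Choose a diagonal matrix $s$ of 2-power order that changes the sign of $e_{245}$ and fixes the other terms. The two trivectors differ by the cocycle $c=s^{-1}\bar s=s^{-2}\in S$.

Let $\chi$ be the product of the first six diagonal entries. Its square is the product of the weights of $135,146,236,245$. So $\chi^2=1$ on $S$, while $\chi(c)=-1$. In particular $c\notin\mu_3S^\circ$.

We claim that the image of $c$ does not lie in $C^\circ$. For No. 35 this is clear, as $C^\circ=1$. In the other rows the weights span a sublattice of index 2 or 4 in its saturation in the root lattice, with cyclic quotient. So $S$ is generated by $c$, $\mu_3$ and $S^\circ$.

Suppose that the image of $c$ lay in $C^\circ$. The component group of $(C^\circ)^\rho$ is a 3-group, so $c\in Z^\circ$. The centralizer of $S^\circ$ in $Z^\circ$ is connected, so some torus of $Z$ contains both $c$ and $S^\circ$. This torus commutes with $S$, and by Lemma 5.1.2 it equals $S^\circ$. This contradiction proves the claim.

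Thus $c$ maps to a transposition in $C/C^\circ$; in No. 35 we use that it commutes with a 3-cycle. The sign character is trivial on all elements $z^{-1}\bar z$. So the class of $c$ is nontrivial. ∎

**Lemma 5.1.4.** *The trivectors in each row of Table 2 are pairwise inequivalent.*

*Proof.* In No. 57 they are distinguished by $\operatorname{Lie}Z$. In No. 90 they are the classical trivectors of the compact and the split $G_2$. In the other rows we may assume that an equivalence preserves the eigenspaces of $h$.

*Nos. 15, 56, 60, 67, 93.* Two of the eigenspaces are $V=\langle e_1,e_2,e_7\rangle$ and $V'=\langle e_3,\dots,e_6\rangle$. The component in $V\otimes\bigwedge^2V'$ is $P_{\delta\varepsilon}$. Its Pfaffian is the quadratic form $a^2+\delta b^2+\varepsilon c^2$ on $V^*$, which is an invariant up to a scalar. This settles Nos. 56 and 93.

In Nos. 15, 60, 67 the remaining terms single out $\langle e_1,e_2\rangle$ or $\langle e_7\rangle$, and hence the plane $c=0$. The three choices of signs make the form definite, indefinite but definite on this plane, or indefinite on this plane.

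*Nos. 24, 61.* Here $V'$ also contains $e_9$. The five $4\times4$ Pfaffians span
$$\langle ab,\ ac,\ bc,\ a^2-b^2,\ a^2+b^2+\varepsilon c^2\rangle .$$
This space contains a definite form exactly when $\varepsilon=+1$. Both displayed forms of No. 24 are fixed by the circle $(z_1,z_2,z_3)\mapsto(uz_1,uz_2,u^{-2}z_3)$. For the canonical form, on the other hand, $Z^\circ$ is a split torus.

*No. 31.* The trivector is a family of bivectors on $\mathbb R^5$, with coordinates $x_1,\dots,x_4$ dual to $e_6,\dots,e_9$. The members of rank two form five points in projective space. They are $(1:-1:0:0)$, the two points with $x_2=x_4=0$ and $x_1^2=\varepsilon x_3^2$, and the two points with $x_1=x_3=0$ and $x_2^2=\delta x_4^2$. In the three cases, 5, 3 and 1 of these points are real. ∎

Together with Proposition 5.1.1, these lemmas prove the nilpotent part of the Main Theorem.

### 5.2. The semisimple orbits

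**Theorem 5.2.1.** *Every real Cartan subspace is conjugate to $\mathfrak C$ under $\mathrm{SL}(9,\mathbb R)$. The real semisimple orbits correspond bijectively to the orbits of $\mathrm{GL}(2,\mathbb F_3)$ on $\mathfrak C$. Each complex semisimple orbit contains at most one of them.*

*Proof.* Let $\mathfrak a$ be a maximal real subspace of commuting semisimple trivectors. By maximality, the degree one part of the centre of its centralizer is $\mathfrak a$. For the same reason, the degree one part of the derived algebra of that centralizer consists of nilpotent elements. Both properties survive complexification. So $\mathfrak a_{\mathbb C}=g\,\mathfrak C_{\mathbb C}$ for some $g\in\mathrm{SL}(9,\mathbb C)$.

The cocycle $g^{-1}\bar g$ normalizes $\mathfrak C_{\mathbb C}$. By Lemma 3.2.1 we may modify $g$ so that this cocycle fixes $\mathfrak C_{\mathbb C}$ pointwise. The pointwise stabilizer has odd order, so a further modification makes $g$ real. This proves the first assertion.

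By Lemma 3.2.1 again, two points of $\mathfrak C$ in one complex orbit are conjugate under $W(\mathbb R)$. It remains to identify this group.

Put $q_\ell=\sum_{\ell(v)=1}p_v$. The real mirrors are the four $p_v^\perp$ and the four $q_\ell^\perp$. Elements of $W$ have entries in $\mathbb Q(\mu_3)$, so those of $W(\mathbb R)$ are rational and orthogonal. They cannot send $p_v$ to $q_\ell/\sqrt3$. Hence they are signed permutation matrices that permute the lines $\mathbb Rq_\ell$. The only diagonal ones are $\pm1$, so $|W(\mathbb R)|\le48$.

Conversely, $g\in\mathrm{GL}(2,\mathbb F_3)$ permutes the nine indices with sign $\det g$. Multiplying its permutation matrix by this sign gives an element of $\mathrm{SL}(9,\mathbb R)$. These elements induce on $\mathfrak C$ exactly the 48 maps $p_v\mapsto p_{gv}$. ∎

We now show that the families in Table 3 are complete. A nonreal mirror meets $\mathfrak C$ in one of two kinds of plane. If two of its coefficients $\zeta_v$ agree, the plane is $p_v^\perp\cap q_\ell^\perp$ with $\ell(v)\ne0$. Otherwise it is $\langle p_v,q_\ell\rangle$ with $\ell(v)=0$.

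The $p_v$ form an orthogonal basis, as do the $q_\ell$, and $(p_v,q_\ell)=\ell(v)\in\{0,\pm1\}$. So, up to $W(\mathbb R)$, there are eleven proper nonzero intersections of mirrors with $\mathfrak C$:

- the two hyperplanes $p_v^\perp$ and $q_\ell^\perp$;
- the five planes $p_v^\perp\cap p_{v'}^\perp$, $q_\ell^\perp\cap q_{\ell'}^\perp$, $p_v^\perp\cap q_\ell^\perp$ (two cases, according as $\ell(v)=0$ or not), and $\langle p_v,q_\ell\rangle$ with $\ell(v)=0$;
- the four lines spanned by $p_v$, $q_\ell$, $p_v+p_{v'}$ and $q_\ell+q_{\ell'}$.

For each $w$, the $\tilde p_j$ span a Cartan subspace defined over $\mathbb R$. By Theorem 5.2.1, every family of Table 3 other than type 1 is therefore conjugate to the generic part of one of these intersections.

The algebras $\mathfrak m$ are found as follows. By Lemma 3.1.1(1), a factor of type $A_2$ or $E_6$ has the same real rank as its degree zero part. Form the spaces $L_j$ in the basis $f_a$.

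- If $w$ fixes the three triples of $L_j$, the factor is $\mathfrak{sl}(3,\mathbb R)$.
- If $w$ interchanges two of them, the factor is $\mathfrak{su}(2,1)$.
- If $w$ interchanges two spaces $L_j$, we get $\mathfrak{sl}(3,\mathbb C)$.
- For $E_6$, the degree zero part is $3\,\mathfrak{sl}(3,\mathbb R)$ or $\mathfrak{sl}(3,\mathbb R)+\mathfrak{sl}(3,\mathbb C)$, of real rank 6 or 4.

The eleven algebras are pairwise nonisomorphic. So each of the eleven intersections occurs exactly once.

For $w=w_0$, the group in Table 3 is induced by the stabilizer of the family in $\mathrm{GL}(2,\mathbb F_3)$. For semisimple elements, equivalence over $\mathbb R$ is the same as equivalence over $\mathbb C$. Hence type $(k,2)$ has the same group as type $(k,1)$. The groups for (3,3) and (3,4) follow from the invariant $\{\lambda^6,\mu^6\}$ of §4.1.

### 5.3. The mixed orbits

Fix $p$ from Table 3, with stabilizer $Z_p$. We must list the nilpotent orbits of $Z_p(\mathbb R)$ in $\mathfrak m_1$. The centralizer of $p$ in $G$ is connected. So $Z_p$ preserves each simple factor of $\mathfrak m_{\mathbb C}$, and acts on it by inner automorphisms that preserve the grading.

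**Types 2 to 5.** On a factor $L_j$, these automorphisms are the scalings of the three coordinates with product 1, together with the cyclic shifts. A vector is nilpotent when the product of its coordinates vanishes. All real scalings come from $Z_p(\mathbb R)$, independently on each factor, because the isogenies involved have odd degree.

For $\mathfrak{sl}(3,\mathbb R)$, the cyclic shift is induced by a real translation of $\mathbb F_3^2$. This translation can be chosen to act trivially on the other factor. We obtain the list $\mathsf S$. For $\mathfrak{sl}(3,\mathbb C)$, the translation by $(0,1)$ gives the same result.

For $\mathfrak{su}(2,1)$, conjugation inverts the shift. The real group is therefore just $\mathbb C^\times$, acting on $\mathbb R\oplus\mathbb C$ by $(|u|^{-2},u)$. We obtain the list $\mathsf U$.

On $K$ the real group acts as $\mathrm{SL}(3,\mathbb R)$ on ternary cubics. The nonzero null cubics are a triple line, a double line with a line, three concurrent lines, a conic with a tangent, and a cuspidal cubic. Each has one real normal form, except that three concurrent lines may include three real lines or only one. Each normal form can be rescaled by any nonzero real number within $\mathrm{SL}(3,\mathbb R)$. We obtain the list $\mathsf K$.

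Taking products over the factors gives the table in §2.3.

**Type 6: upper bounds.** Apply §4.2 to the adjoint group $G$ of $\mathfrak m$. The group $Z_p$ maps onto $G_0$ with a 3-group as kernel, so it also does so on real points.

The only support that is not Levi is $3A_2$, in No. 10. There $C^\rho$ is a finite 3-group, so there is at most one real orbit.

In all other cases, hypothesis (a) of Proposition 4.2.1 holds. We need only check Nos. 3, 9 and 20. In No. 3 the group $C$ has order 2, so $\rho=1$. In No. 9 we have $h=(2,2,-4;\,0;\,0)$, which again gives $\rho=1$. In No. 20, $\rho$ is regular in both factors of type $A_2$, and this determines its class.

In Nos. 8, 11, 16, 20, 21 the group $(C^\rho)^\circ$ is a torus, so $C^\circ$ has no compact simple factor. The numbers in §4.3 now give, for both real forms, upper bounds equal to the numbers of representatives in §2.3.

**Type 6: the representatives.** Outside Nos. 2, 5 and 9, each representative is a Dynkin diagram, after passing to coordinates such as $y\pm iz$ where these occur. Its characteristic identifies the complex orbit. No. 9 consists of the $3\times3$ pencils with three distinct eigenvalues.

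For Nos. 2 and 5 the characteristic is $(2,2,-4;\,k,0,-k;\,k,0,-k)$, with $k=6$ and $k=3$ respectively. An element of its 2-eigenspace is generic when two conditions hold. The coefficients of $x$ and $y$ must span a plane in $\langle E_{13},E_{22},E_{31}\rangle$ containing no coordinate axis. All permitted entries of the coefficient of $z$ must be nonzero. Our nets satisfy both conditions.

In type (6,1), the two signs are distinguished by whether the determinant of a pencil splits over $\mathbb R$. In Nos. 9 and 20 this pencil is the tensor itself. In No. 3 it is the component in the product of the three two-dimensional eigenspaces of $h$.

In type (6,2) the real group is $\mathrm{SL}(3,\mathbb R)\times\mathrm{SL}(3,\mathbb C)$, acting on nets by substitution and congruence. A *member* of a net is a matrix obtained by giving real values to $x,y,z$. The nets in each row are distinguished as follows.

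- In Nos. 3, 4, 12, 15, 23, only the upper sign has a semidefinite member of rank two.
- In Nos. 9 and 22, only the upper sign has a definite member. The third net of No. 9 is the only one in its row whose determinant does not split.
- In Nos. 18 and 20, only the first net has a member of rank one.
- The signed nets of Nos. 18 and 19 map $\mathbb R^3$ isomorphically onto a hyperplane in the space of Hermitian $2\times2$ matrices. The positive definite matrices lie on one side of this hyperplane. Congruences preserve this cone and the orientation of the space, so the hyperplane has an invariant orientation. The two signs induce opposite orientations.
- In Nos. 5 and 7, an equivalence fixing $h$ acts by a diagonal congruence, which multiplies diagonal entries by positive numbers. In No. 7 it multiplies $H_{12}$ by a complex number, so it acts on $\langle y,z\rangle$ with positive determinant. In No. 5 it preserves the relation $\operatorname{Re}H_{13}=H_{22}$, so it acts on $\langle x,y\rangle$ by a positive scalar. In both cases the remaining variable is multiplied by a positive number. Hence the sign is invariant.

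All the upper bounds are attained. This completes the proof of the Main Theorem. ∎

**Remark 5.3.1.** Two entries in the August 2021 version of [BGL] need correction.

1. For the family $p^{3,4}$, the group governing equivalence has order 12, not 4. It contains $\nu\mapsto e^{2\pi i/3}\nu$.
2. For the family $p^{5,2}$, the complex orbit No. 10 contains two real orbits, not one. Their nilpotent parts are $\pm[123]+i\kappa(b_1^2b_2)$, and they are separated by their components in the factor $\mathfrak{su}(2,1)$.

## References

[BGL] M. Borovoi, W. A. de Graaf, H. V. Lê, *Classification of real trivectors in dimension nine*, arXiv:2108.00790.

[BGL2] M. Borovoi, W. A. de Graaf, H. V. Lê, *Real graded Lie algebras, Galois cohomology, and classification of trivectors in $\mathbb R^9$*, arXiv:2106.00246.

[CM] D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

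[D1] D. Ž. Djoković, *Classification of trivectors of an eight-dimensional real vector space*, Linear Multilinear Algebra 13 (1983), 3–39.

[D2] D. Ž. Djoković, *Classification of nilpotent elements in simple exceptional real Lie algebras of inner type and description of their centralizers*, J. Algebra 112 (1988), 503–524; and its sequel for $E_{6(6)}$ and $E_{6(-26)}$, J. Algebra 116 (1988), 196–207.

[DGM] S. Di Trani, W. A. de Graaf, A. Marrani, *Classification of real and complex three-qutrit states*, J. Math. Phys. 64 (2023), 091701.

[GL] W. A. de Graaf, H. V. Lê, *Semisimple elements and the little Weyl group of real semisimple $\mathbb Z_m$-graded Lie algebras*, arXiv:2212.03775.

[L] H. V. Lê, *Orbits in real $\mathbb Z_m$-graded semisimple Lie algebras*, J. Lie Theory 21 (2011), 285–305.

[LY] G. Lusztig, Z. Yun, *$\mathbb Z/m$-graded Lie algebras and perverse sheaves, I*, Represent. Theory 21 (2017), 277–321.

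[So] E. Sommers, *A generalization of the Bala–Carter theorem for nilpotent orbits*, Int. Math. Res. Not. 1998, 539–562.

[St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968); *Torsion in reductive groups*, Adv. Math. 15 (1975), 63–92.

[V1] È. B. Vinberg, *The Weyl group of a graded Lie algebra*, Math. USSR-Izv. 10 (1976), 463–495.

[V2] È. B. Vinberg, *Classification of homogeneous nilpotent elements of a semisimple graded Lie algebra*, Selecta Math. Soviet. 6 (1987), 15–35.

[VE] È. B. Vinberg, A. G. Elashvili, *Classification of trivectors of a 9-dimensional space*, Trudy Sem. Vektor. Tenzor. Anal. 18 (1978), 197–233; Selecta Math. Soviet. 7 (1988), 63–98.

[WY] D. Wright, A. Yukie, *Prehomogeneous vector spaces and field extensions*, Invent. Math. 110 (1992), 283–314.
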